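\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\SL}{SL_2(\Z)}
\allowdisplaybreaks

\begin{document}
\title[Rank-Crank type PDEs of every level and characteristic]{Rank-Crank type PDEs for Appell functions\\ of every level and characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zwegers, and Chan, Dixit and Garvan, obtained Rank-Crank type PDEs for the Appell function $A_\ell(u,v)$ with $\ell$ odd and $v=0$. We give the PDE of least order, in closed form, for every level $\ell$ and every $v=\alpha\tau+\beta$ with $\alpha,\beta\in\C$. We determine exactly when its right side is an infinite product and exactly when its coefficients are holomorphic. We also answer the renormalization question of Chan, Dixit and Garvan. Each of their PDEs can be written with the ordinary heat operator and holomorphic modular forms alone, but from level $7$ on the modular forms cannot all stand to the left of the heat operator.
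\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Ramanujan's partition congruences are explained combinatorially by two statistics, Dyson's rank \cite{Dy} and the Andrews--Garvan crank \cite{AnG}. Atkin and Garvan \cite{AG} discovered that a partial differential equation (PDE) connects their generating functions. To state it we fix some notation. Let $e(t):=e^{2\pi it}$, let $\tau$ lie in the upper half-plane $\HH$, and put
\[
z^s:=e(su),\quad q^s:=e(s\tau),\quad x:=2\pi iu,\quad
\delta_z:=z\frac{\partial}{\partial z}=\frac{\partial}{\partial x},\quad
\delta_q:=q\frac{\partial}{\partial q}.
\]
We write $(y)_\infty:=\prod_{n\ge0}(1-yq^n)$, $[y]_\infty:=(y)_\infty(q/y)_\infty$ and $\eta:=q^{1/24}(q)_\infty$. The Eisenstein series are $G_{2k}:=-B_{2k}/4k+\sum_{n\ge1}\sigma_{2k-1}(n)q^n$, and $E_{2k}$ is the multiple of $G_{2k}$ with constant term $1$. The modified crank generating function and the Appell function of level $\ell\in\Z_{>0}$ are
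\[
\cC:=\frac{z^{1/2}q^{-1/24}(q)_\infty}{[z]_\infty},\qquad
A_\ell(u,v):=z^{\ell/2}\sum_{n\in\Z}\frac{(-1)^{\ell n}q^{\ell n(n+1)/2}e(nv)}{1-zq^n},
\]
and the heat operator of level $\ell$ is
\[
H:=2\ell\,\delta_q+\delta_z^2.
\]
The rank generating function is essentially $A_3(u,0)/\eta$. The Rank-Crank PDE, and Garvan's analogue of level $5$ (see \cite{Zw}), are
\begin{equation}\label{eq:old}
H\,\frac{A_3(u,0)}{\eta}=2\eta^2\cC^3,\qquad
(H^2-E_4)\,\frac{A_5(u,0)}{\eta^3}=24\eta^2\cC^5.
\end{equation}
These have been extended to all odd levels in two forms. Let
\[
\cH_k:=H-\frac{\ell(2k-1)}{12}E_2,\qquad
\cH^{[k]}:=\cH_{2k-1}\cdots\cH_3\cH_1,\qquad \cH^{[0]}:=1.
\]

\begin{theorem}[Zwegers \cite{Zw}; Chan, Dixit and Garvan \cite{CDG}]\label{thm:old}
Let $\ell=2m+1$. There is a monic polynomial $P$ of degree $m$ in $H$ such that
\[
P\,A_\ell(u,0)=(2m)!\,(\eta\,\cC)^{2m+1}.
\]
Its coefficients are quasimodular forms, given recursively in \cite{CDG}. By \cite{Zw}, it is a combination of the $\cH^{[k]}$ whose coefficients are holomorphic modular forms on $\SL$.
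\end{theorem}

Chan, Dixit and Garvan end their paper with three problems.
\begin{enumerate}
\item Find the coefficients explicitly, and recover Zwegers's form of the PDE.
\item Decide whether the PDE can be renormalized so that, as in \eqref{eq:old}, only holomorphic modular forms occur in the coefficients and in the operator.
\item Find higher level analogues of the overpartition PDEs of Bringmann, Lovejoy and Osburn \cite{BLO}, and of the family of Bringmann and Zwegers \cite{BZ}. That family concerns $A_1(u,\alpha\tau+\beta)$ with $\alpha,\beta$ real.
\end{enumerate}
Explicit coefficients were supplied by Bringmann, Creutzig and Rolen \cite{BCR}. Their work was extended by Bringmann, Rolen and Zwegers \cite{BRZ}, who expand any given Jacobi form of negative index in derivatives of Appell functions with respect to an auxiliary variable, with its Laurent coefficients as multipliers. Theorem \ref{thm:old} is also used in the recent work on $k$-rank moments by Rausch \cite{Ra} and by Jin and Jo \cite{JJ}.

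In this paper we remove both restrictions in Theorem \ref{thm:old}, that $\ell$ is odd and that $v=0$, and we settle problems (2) and (3). For a \emph{characteristic} $w=(\alpha,\beta)\in\C^2$, let
\[
\cA:=z^\alpha A_\ell(u,\alpha\tau+\beta),
\]
and let $N\in\{1,2,\dots,\infty\}$ be the order of $w$ in $(\C/\Z)^2$. The case $\alpha=0$ is $A_\ell(u,v)$ with $v$ an arbitrary constant. By a \emph{Rank-Crank type PDE} for $\cA$ we mean an identity $Q\cA=\phi$ with the following two properties. The operator $Q=\sum p_{ij}(\tau)\delta_z^i\delta_q^j$ is nonzero and has meromorphic coefficients. The function $\phi$ transforms like a theta quotient, that is, $\phi(u+\tau)=\kappa(\tau)z^r\phi(u)$ with $r\in\Z$ and $\kappa\not\equiv0$.

For $n\ge1$ and $s\in\alpha+\frac n2+\Z$ define
\[
\Theta_{n,s}(u):=\sum_{k\in\Z}(-1)^{nk}e(k\beta)\,z^{nk+s}q^{(nk+s)^2/2n}.
\]
Put $S_n:=\{\alpha-\frac n2+j: j=0,\dots,n-1\}$ and $\vartheta_w:=\Theta_{1,\alpha+1/2}$. We attach to $(\ell,w)$ an integer $m$ and a function $F$. If $N>2$, let
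\begin{equation}\label{eq:Fgen}
m:=\ell,\quad
F(u):=\det\Bigl(\Theta_{\ell+1,s}(u),\ \delta_z\Theta_{\ell+1,s}(0),\ \delta_z^3\Theta_{\ell+1,s}(0),\ \dots,\ \delta_z^{2\ell-1}\Theta_{\ell+1,s}(0)\Bigr)_{s\in S_{\ell+1}}.
\end{equation}
If $N\le2$, exactly one subset $I$ of $\{(0,\frac12),(\frac12,0),(\frac12,\frac12)\}$ has $\ell+|I|$ odd and has sum congruent to $w$ modulo $\Z^2$. In this case let
\begin{equation}\label{eq:Ftwo}
m:=\frac{\ell+|I|-1}{2},\qquad F(u):=\prod_{\omega\in I}\vartheta_\omega(u).
\end{equation}
Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $\ell\ge1$ and $w\in\C^2$. Then $F(0)$ is not identically zero in $\tau$. Define $c_j=c_j(\tau)$ and $P$ by
\begin{equation}\label{eq:P}
\sum_{j\ge0}c_jx^j:=\frac{F(u)}{F(0)}\exp\Biggl((4m+2)\sum_{k\ge1}G_{2k}\frac{x^{2k}}{(2k)!}\Biggr),\qquad
P:=\sum_{k=0}^m\frac{(2m)!}{(2k)!}\,c_{2m-2k}H^k.
\end{equation}
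Then
\begin{equation}\label{eq:main}
P\cA=(2m)!\,\frac{F(u)}{F(0)}\,(\eta\,\cC)^{2m+1}.
\end{equation}
No Rank-Crank type PDE for $\cA$ has order less than $2m$, and every one of order $2m$ is \eqref{eq:main} multiplied by a function of $\tau$.
\end{theorem}

For odd $\ell$ and $w=0$ we have $F=1$, and \eqref{eq:main} is the PDE of Theorem \ref{thm:old}. For $\ell=1$ it is the family of \cite{BZ}. Reading off $P$ from a Laurent expansion is the idea of \cite{BCR,BRZ}. The expansions there become polynomials in $H$ when the principal part of the given form is odd. For $N\le2$ parity provides such a form, and \eqref{eq:main} is then in essence an instance of those expansions. For $N>2$ there is no parity, the form has to be constructed, and the least order is $2\ell$ instead of about $\ell$. To our knowledge the PDEs with $N>2$ and $\ell\ge2$ are new, as are the next two theorems.

In Theorem \ref{thm:old} the right side is a product and the coefficients are holomorphic. We find all cases in which either property holds. We say that the right side of \eqref{eq:main} \emph{is a product} if $F(u)=c(\tau)z^\kappa\prod_{i=1}^n[y_iq^{\lambda_i}z]_\infty$ with complex constants $\kappa$, $\lambda_i$ and $y_i\neq0$.

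\begin{theorem}\label{thm:class}
Let $\ell\ge1$ and $w\in\C^2$.
\begin{enumerate}
\item[(i)] The right side of \eqref{eq:main} is a product if and only if $N\le2$.
\item[(ii)] The coefficients of $P$ have at most simple poles in $\HH$. They are all holomorphic on $\HH$ if and only if
\[
N\in\{1,2,4\},\quad\text{or}\quad(\ell,N)\in\{(2,6),(3,3)\},\quad\text{or}\quad\ell=1\text{ and }w\in\R^2.
\]
\end{enumerate}
\end{theorem}

For problem (2), let $\Gamma_w:=\{\gamma\in\SL: w\gamma\equiv w \bmod \Z^2\}$. In what follows $H^rgH^s$ is a composition of operators, in which $g$ acts by multiplication.

\begin{theorem}\label{thm:renorm}
Suppose $N<\infty$.
\begin{enumerate}
\item[(i)] There are meromorphic modular forms $f_j$, $g_j$ of weight $2j$ on $\Gamma_w$ such that $P=\cH^{[m]}+\sum_{j=1}^mf_j\cH^{[m-j]}$ and
\begin{multline}\label{eq:renorm}
\Biggl(H^m+\sum_{j=1}^m\ \sum_{r+s=m-j}\binom{r+j-1}{r}\binom{s+j-1}{s}H^rg_jH^s\Biggr)\frac{\cA}{\eta^{2m-1}}\\
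=(2m)!\,\frac{F(u)}{F(0)}\,\eta^2\cC^{2m+1}.
\end{multline}
They are holomorphic at the cusps and wherever the coefficients of $P$ are holomorphic. In particular, for $w=0$ they are holomorphic modular forms on $\SL$.
\item[(ii)] If $m\ge3$, there is no function $t(\tau)$, even a locally defined one, for which all the coefficients of $tPt^{-1}=H^m+r_1H^{m-1}+\dots+r_m$ are algebraic over $\C(E_4,E_6)$.
\end{enumerate}
\end{theorem}

So the answer to problem (2) is yes. The $g_j$ are given by \eqref{eq:gj} below, and the equation that follows \eqref{eq:old} is
\begin{equation}\label{eq:seven}
\Bigl(H^3-\tfrac{14}{3}(HE_4+E_4H)-\tfrac{160}{27}E_6\Bigr)\frac{A_7(u,0)}{\eta^5}=720\,\eta^2\cC^7.
\end{equation}
By (ii), no other normalization $t\cA$ lets us put sums of modular forms on the left of the powers of $H$, whatever weights and levels we allow. Replacing $H$ by $H+f(\tau)$ does not help, since this is also a conjugation.

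Section \ref{sec:wron} treats the theta constants that govern the PDE. Theorem \ref{thm:main} is proved in Section \ref{sec:pde}, and Theorem \ref{thm:class} in Section \ref{sec:class}. Section \ref{sec:renorm} contains the proof of Theorem \ref{thm:renorm} and some examples.

\section{A theta Wronskian through elliptic function theory}\label{sec:wron}

Throughout, $a:=\alpha+\ell/2$, $b:=\beta+\ell/2$ and $\Lambda:=\Z\tau+\Z$. For a function $f$ of $\tau$ alone we write $f':=2\ell\,\delta_qf$, and $f^{(j)}$ for the iterates. Since $H\circ f=fH+f'$, polynomials in $H$ with coefficients depending on $\tau$ compose in the same way as ordinary differential operators in $\tau$.

For fixed $\tau$, let $V_n(w)$ be the space of entire functions satisfying
\[
g(u+1)=(-1)^ne(\alpha)g(u),\qquad g(u+\tau)=(-1)^ne(-\beta)z^{-n}q^{-n/2}g(u).
\]
Comparison of Fourier coefficients shows that, for $n\ge1$, the $\Theta_{n,s}$ with $s\in S_n$ form a basis. Also $V_{n_1}(w_1)V_{n_2}(w_2)\subset V_{n_1+n_2}(w_1+w_2)$. The function $\vartheta:=\vartheta_{(0,0)}$ is odd, and its zeros are simple and form $\Lambda$. The triple product identity gives
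\begin{gather}
\vartheta(u)=-z^{-1/2}q^{1/8}(q)_\infty[z]_\infty=-\frac{\eta^2}{\cC}
=\eta^3x\exp\Biggl(-2\sum_{k\ge1}G_{2k}\frac{x^{2k}}{(2k)!}\Biggr),\label{eq:theta}
\end{gather}
and the definition gives
\begin{equation}\label{eq:thetaw}
\vartheta_w(u)=e(-\beta/2)\,z^\alpha q^{\alpha^2/2}\,\vartheta(u+\alpha\tau+\beta).
\end{equation}

For $s\in a+\Z$ put
\[
\theta_s=\theta_s^{w}:=\Theta_{\ell,s}(0)=\sum_{k\in\Z}e(kb)\,q^{(\ell k+s)^2/2\ell}.
\]
Then $\theta_{s+\ell}=e(-b)\theta_s$ and $\theta_s^{(j)}=\delta_z^{2j}\Theta_{\ell,s}(0)$. Let $\cT_w$ be the complex span of the $\theta_s$, and let
\[
W=W_w:=\det\bigl(\theta_s,\theta_s',\dots,\theta_s^{(\ell-1)}\bigr)_{s\in S_\ell}.
\]
Changing $w$ by an element of $\Z^2$ leaves $\cT_w$ unchanged and multiplies $W_w$ by a nonzero constant. For a given $\tau$,
\begin{equation}\label{eq:Wzero}
W(\tau)=0\iff\text{some nonzero $g\in V_\ell(w)$ has $\delta_z^{2j}g(0)=0$ for $0\le j<\ell$.}
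\end{equation}

\begin{lemma}\label{lem:simple}
If $N>2$, then $W$ and $W'$ have no common zero in $\HH$. In particular $W\not\equiv0$.
\end{lemma}

\begin{proof}
Fix $\tau$ with $W(\tau)=0$. For $g\in V_\ell(w)$, the function $y=g/\vartheta^\ell=\sum_{k\ge-\ell}y_kx^k$ has poles only on $\Lambda$. Under $u\mapsto u+1$ and $u\mapsto u+\tau$ it has the multipliers $e(\alpha)$ and $e(-\beta)$. Since $\vartheta/x$ is even and is nonzero at $0$, for each $J$ we have
\begin{equation}\label{eq:dict}
\delta_z^{2j}g(0)=0\quad(0\le j\le J)\iff y_{2j-\ell}=0\quad(0\le j\le J).
\end{equation}

Take $g$ as in \eqref{eq:Wzero}. Write $y=f+h$, where $f$ has the parity of $\ell-1$ and $h$ has the parity of $\ell$. Then $f=y_{1-\ell}x^{1-\ell}+\cdots$ and $h=y_\ell x^\ell+\cdots$. The Wronskian of $y(u)$ and $y(-u)$ is an elliptic function, and up to a factor $\pm2$ it equals
\[
f\,\delta_zh-h\,\delta_zf=(2\ell-1)\,y_{1-\ell}\,y_\ell+O(x).
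\]
It has no poles, so it is constant. As $N>2$, the functions $y(u)$ and $y(-u)$ have different multipliers and are linearly independent. Hence
\begin{equation}\label{eq:nonzero}
y_{1-\ell}\,y_\ell\neq0.
\end{equation}

Now $W'$ is the determinant $W$ with its last column replaced by $\theta_s^{(\ell)}$. If $W'(\tau)=0$, there is therefore a nonzero $\tilde g\in V_\ell(w)$ with $\delta_z^{2j}\tilde g(0)=0$ for $0\le j\le\ell-2$ and for $j=\ell$. Let $\tilde y=\tilde g/\vartheta^\ell$. The function $y(-u)\tilde y(u)$ is elliptic with poles only on $\Lambda$, so its residue at $0$ vanishes:
\[
0=\sum_{i+k=-1}(-1)^iy_i\tilde y_k=\pm\,y_{1-\ell}\,\tilde y_{\ell-2}.
\]
For the last equality, note that in a nonzero term one index has the parity of $\ell-1$ and is at least $1-\ell$. The other then has the parity of $\ell$ and is at most $\ell-2$, and \eqref{eq:dict} applies. It follows that $\tilde y_{\ell-2}=0$. By \eqref{eq:dict}, $\delta_z^{2j}\tilde g(0)=0$ for all $j\le\ell$. Thus $\tilde g$ is as in \eqref{eq:Wzero}, but $\tilde y_\ell=0$. This contradicts \eqref{eq:nonzero} for $\tilde y$.
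\end{proof}

\begin{remark}
The functions $y$ arising from \eqref{eq:Wzero} form, with $0$, a space preserved by $\partial_u^2-\ell(\ell-1)\wp(u)$, and every eigenfunction of this operator with the same multipliers lies in that space. So $W(\tau)=0$ exactly when a Lam\'e equation of index $\ell-1$ on $\C/\Lambda$ has a solution with multipliers $e(\alpha)$, $e(-\beta)$. Such tori were studied by Dahmen \cite{Da} and by Lin and Wang \cite{LW}. For finite $N$, the counterparts of Lemma \ref{lem:simple} and of the count \eqref{eq:count} below are known in that setting \cite{CKL,Wu}. Our proofs do not use those results.
\end{remark}

\begin{lemma}\label{lem:basis}
We have $\dim\cT_w=m$. If $w$ is real, then $\cT_w$ has a basis with leading terms $q^{\rho/2\ell}$, where $\rho$ runs over the $m$ smallest elements of the set $\{s^2:s\in a+\Z\}$.
\end{lemma}

\begin{proof}
For $N>2$ the dimension is given by Lemma \ref{lem:simple}, so we may assume that $w$ is real. The $\theta_s$ with $-\ell/2<s\le\ell/2$ span $\cT_w$. For $|s|<\ell/2$ the leading term of $\theta_s$ is $q^{s^2/2\ell}$. This settles the case $2a\notin\Z$.

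Let $2a\in\Z$. For $0<s<\ell/2$, and for $s=\ell/2$ if it occurs, we have
\[
\theta_s-\theta_{-s}=\bigl(e(-b)-e(b)\bigr)q^{(\ell-s)^2/2\ell}+\cdots,\qquad
\theta_{\ell/2}=\bigl(1+e(-b)\bigr)q^{\ell/8}+\cdots.
\]
If $2b\notin\Z$ we obtain the values $\rho=s^2$ with $0\le s<\ell$, as required. If $2b\in\Z$, then $\theta_{-s}=\theta_s$, and $\theta_{\ell/2}$ vanishes identically when $e(b)=-1$. We obtain the $s^2$ with $0\le s\le\ell/2$, omitting $s=\ell/2$ when $e(b)=-1$. For odd $\ell$ their number is $(\ell-1)/2$ if $N=1$ and $(\ell+1)/2$ if $N=2$. For even $\ell$ it is $\ell/2+1$ if $N=1$ and $\ell/2$ if $N=2$. This agrees with \eqref{eq:Ftwo}.
\end{proof}

For $\gamma\in\SL$ with bottom row $(c,d)$, put $(f|_k\gamma)(\tau):=(c\tau+d)^{-k}f(\gamma\tau)$.

\begin{lemma}\label{lem:mod}
We have $\cT_w|_{1/2}\gamma=\cT_{w\gamma}$. If $N>2$, then $W_w|_{\ell(2\ell-1)/2}\,\gamma$ is a nonzero constant multiple of $W_{w\gamma}$.
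\end{lemma}

\begin{proof}
The definition and Poisson summation give
\[
\theta_s^{(\alpha,\beta)}(\tau+1)=e\Bigl(\frac{s^2}{2\ell}\Bigr)\theta_s^{(\alpha,\alpha+\beta)}(\tau),\qquad
\theta_s^{(\alpha,\beta)}\Bigl(-\frac1\tau\Bigr)=\sqrt{\frac{-i\tau}{\ell}}\ \sum_{t}e\Bigl(-\frac{st}{\ell}\Bigr)\theta_t^{(\beta,-\alpha)}(\tau),
\]
where $t$ runs over $b+\Z$ modulo $\ell$. This proves the first claim. The second follows from the first and the chain rule for Wronskians.
\end{proof}

\section{Rank-Crank type PDEs of every level and characteristic}\label{sec:pde}

\subsection{The idea}\label{subsec:idea}
As in \cite{BZ,Zw}, we begin with the failure of $\cA$ to transform like a theta quotient. Define
\[
(Uf)(u):=e(b)\,z^{-\ell}q^{-\ell/2}f(u+\tau),\qquad \chi_s:=z^sq^{-s^2/2\ell}.
\]
The operator $U$ commutes with multiplication by functions of $\tau$. Direct calculation gives
\begin{equation}\label{eq:comm}
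UH=HU,\quad U\delta_z=(\delta_z+\ell)U,\quad U\chi_s=e(b)\chi_{s-\ell},\quad H\bigl(f(\tau)\chi_s\bigr)=f'\chi_s.
\end{equation}
We may write
\[
\cA=\sum_{n\in\Z}e(nb)\,q^{\ell n^2/2}\frac{(zq^n)^a}{1-zq^n}.
\]
Shifting $n$ shows that $U\cA$ is the same series with $a-\ell$ in place of $a$. Therefore
\begin{equation}\label{eq:defect}
\cA(u+1)=e(a)\cA(u),\qquad U\cA-\cA=\sum_{s\in S_\ell}\theta_s\chi_s.
\end{equation}
The poles of $\cA$ lie on $\Lambda$, and $\cA+1/x$ is holomorphic in $(u,\tau)$ near $u=0$. So for any $Q=\sum_kp_k(\tau)H^k$ we have
\begin{equation}\label{eq:QA}
UQ\cA-Q\cA=\sum_{s\in S_\ell}(Q\theta_s)\chi_s,\qquad
Q\cA=-\sum_k\frac{(2k)!\,p_k}{x^{2k+1}}+O(1).
\end{equation}
In particular $Q\cA$ has an odd principal part at $0$. The idea is to construct a theta quotient with an odd principal part first, and to obtain the operator from it.

\subsection{The function $F$}

\begin{lemma}\label{lem:F}
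We have $F\in V_{2m+1-\ell}(w)$, and $\delta_z^jF(0)=0$ for odd $j<2m$. If $N\le2$, then $F(0)$ has no zero in $\HH$. If $N>2$, then $F(0)$ and $W$ have the same set of zeros.
\end{lemma}

\begin{proof}
For $N\le2$ this holds because each of the three functions $\vartheta_\omega$ is even and, by \eqref{eq:thetaw}, is nonzero at $u=0$. Let $N>2$. The first two claims are clear from \eqref{eq:Fgen}. The determinant $F(0)$ vanishes at $\tau$ exactly when some nonzero $f\in V_{\ell+1}(w)$ has $f(0)=0$ and $\delta_z^jf(0)=0$ for odd $j<2\ell$. The condition $f(0)=0$ means that $f=\vartheta g$ with $g\in V_\ell(w)$. Since $\vartheta$ is odd with a simple zero at $0$, the other conditions then say that $\delta_z^{2j}g(0)=0$ for $0\le j<\ell$. Now use \eqref{eq:Wzero}.
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:simple} and \ref{lem:F}, $F(0)\not\equiv0$. Let $\phi$ be the right side of \eqref{eq:main}, and fix $\tau$ with $F(0)\ne0$. By \eqref{eq:theta}, $\phi$ is a multiple of $F/\vartheta^{2m+1}$. Hence its poles lie on $\Lambda$, and by Lemma \ref{lem:F}
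\[
\phi(u+1)=e(a)\phi(u),\qquad U\phi=\phi,\qquad \phi=-\frac{(2m)!}{x^{2m+1}}\sum_{j\ge0}c_jx^j,
\]
with $c_j=0$ for odd $j<2m$. By \eqref{eq:QA}, the difference $D:=P\cA-\phi$ is holomorphic at $u=0$ and satisfies
\begin{equation}\label{eq:D}
D(u+1)=e(a)D(u),\qquad UD-D=\sum_{s\in S_\ell}(P\theta_s)\chi_s.
\end{equation}
So $D$ is entire, and it has an everywhere convergent expansion $D=\sum_{s\in a+\Z}d_s\chi_s$. By \eqref{eq:comm} and \eqref{eq:D},
\[
e(b)\,d_{s+\ell}=d_s\qquad\text{for }s\notin S_\ell=\{a-\ell,\dots,a-1\}.
\]
Thus $d_s,d_{s+\ell},d_{s+2\ell},\dots$ is a geometric progression if $s-a\ge0$, and so is $d_s,d_{s-\ell},d_{s-2\ell},\dots$ if $s-a<0$. But $|\chi_s|$ grows faster than any exponential as $s-a\to\pm\infty$. Convergence forces every $d_s$ to vanish. This proves \eqref{eq:main}.

By \eqref{eq:D} we also have $P\theta_s=0$. In view of Lemma \ref{lem:basis},
\begin{equation}\label{eq:kernel}
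\text{$P$ is the monic operator of degree $m$ whose kernel on functions of $\tau$ is $\cT_w$.}
\end{equation}

Now let $Q\cA=\psi$ be any Rank-Crank type PDE. Write $Q=\sum_{i=0}^J\delta_z^iQ_i$, where the $Q_i$ are polynomials in $H$ and $Q_J\ne0$, and take $\tau$ generic. For every integer $n$, the function $U^n\cA-\cA$ is entire by \eqref{eq:defect}. So by \eqref{eq:comm} the principal part of $U^n\psi$ at $0$ is
\[
-\sum_{i=0}^J(\delta_z+n\ell)^i\,Q_i(1/x),
\]
which is a polynomial in $n$ of degree exactly $J$. On the other hand $U\psi=\kappa z^r\psi$ for some $\kappa\neq0$ and $r\in\Z$, so that
\[
U^n\psi=\kappa^nq^{rn(n-1)/2}z^{rn}\psi.
\]
Hence $\psi$ has a pole at $0$, and the leading Laurent coefficient shows that $\kappa^nq^{rn(n-1)/2}$ is a polynomial in $n$. This forces $r=0$ and $\kappa=1$, and then $J=0$. Thus $Q$ is a polynomial in $H$ and $U\psi=\psi$. By \eqref{eq:QA}, $Q$ annihilates $\cT_w$. So does the remainder of $Q$ on right division by $P$. That remainder has degree less than $m=\dim\cT_w$ and must be zero. Therefore $Q$ is a left multiple of $P$, which gives the last two assertions.
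\end{proof}

\section{Proof of Theorem \ref{thm:class}}\label{sec:class}

\subsection{The right side}
If $N\le2$, the right side is a product by \eqref{eq:Ftwo}, \eqref{eq:theta} and \eqref{eq:thetaw}. Suppose that $N>2$ and that it is a product. Then $F=c(\tau)z^\kappa\prod_{i=1}^n\vartheta_{w_i}$ with constants $\kappa$ and $w_i=(\lambda_i,\mu_i)$. Since $F\in V_{\ell+1}(w)$ for all $\tau$, comparison of multipliers gives
\[
n=\ell+1,\qquad\kappa=0,\qquad w_1+\dots+w_n\equiv w\bmod\Z^2.
\]
We regard the $w_i$ as points of $(\C/\Z)^2$. They are nonzero because $F(0)\not\equiv0$.

For odd $k$ and nonzero $\omega\in(\C/\Z)^2$, let $\cE_k(\omega):=\delta_z^k\log\vartheta_\omega(u)|_{u=0}$. This is a meromorphic function of $\tau$, and $\cE_k(-\omega)=-\cE_k(\omega)$. By \eqref{eq:thetaw} and the classical transformation law of $\vartheta$, the function $\vartheta_\omega(u/(c\tau+d);\gamma\tau)$ equals $e^{\pi icu^2/(c\tau+d)}\vartheta_{\omega\gamma}(u;\tau)$ times a factor independent of $u$. So $\cE_k(\omega)|_k\gamma=\cE_k(\omega\gamma)$. Lemma \ref{lem:F} gives $F(u)/F(-u)=1+O(x^{2\ell+1})$, that is,
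\begin{equation}\label{eq:rel}
\sum_i\cE_k(w_i)=0\qquad(k=1,3,\dots,2\ell-1).
\end{equation}

Delete from the list all points of order $2$, and then all pairs of opposite points. This preserves \eqref{eq:rel}. Some points remain, since $2w\neq0$. Call a nonempty list of at most $2\ell$ points \emph{reduced} if it satisfies \eqref{eq:rel} and $w_i+w_j\ne0$ for all $i,j$, including $i=j$. The group $\SL$ preserves reduced lists. It suffices to show that none exists.

We use the following fact.
\begin{itemize}
\item[$(*)$] If $n\le2\ell$ and $t_1^k+\dots+t_n^k=0$ for $k=1,3,\dots,2\ell-1$, then $t_j=-t_1$ for some $j$.
\end{itemize}
Indeed, $\prod(1+t_jX)-\prod(1-t_jX)$ is $O(X^{2\ell+1})$ and has degree at most $2\ell$, so it vanishes.

\smallskip
\emph{Case 1: some point, say $w_1$, is not real.}
Acting by $\SL$ we may assume $\lambda_1\notin\R$. Then $\tau_0=-(\mu_1+h)/\lambda_1$ lies in $\HH$ for a suitable integer $h$. Let $J$ be the set of $j$ with $\lambda_j\tau_0+\mu_j\in\Z\tau_0+\Z$. It contains $1$. For $j\in J$ choose the representative of $w_j$ with $\lambda_j\tau_0+\mu_j=0$, so that $\lambda_j\ne0$. As $\tau\to\tau_0$, we have by \eqref{eq:thetaw}
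\[
\cE_k(w_j)=\frac{(k-1)!}{\bigl(2\pi i\lambda_j(\tau-\tau_0)\bigr)^k}+O(1)\qquad(j\in J),
\]
while the other terms of \eqref{eq:rel} stay bounded. So $(*)$ applies to the numbers $1/\lambda_j$, $j\in J$. It gives $\lambda_j=-\lambda_1$ for some $j\in J$, and then $w_j=-w_1$, a contradiction.

\smallskip
\emph{Case 2: all points are real and $\lambda_1=0$.}
Take $0\le\lambda_j<1$ and let $\tau\to i\infty$. If $\lambda_j\neq0$, then $\vartheta_{w_j}(u)/\vartheta_{w_j}(0)$ tends to $z^{\lambda_j-1/2}$. If $\lambda_j=0$, it tends to $\cosh(x/2)(1-it_jX)$, where $t_j=\cot\pi\mu_j$ and $X=\tanh(x/2)$. So \eqref{eq:rel} gives
\[
\kappa_0x+\sum_{\lambda_j=0}\log\frac{1-it_jX}{1+it_jX}=O(x^{2\ell+1})
\]
with $\kappa_0$ real. The real part of the coefficient of $x$ shows that $\kappa_0=0$. Now $(*)$ applies to the $t_j$ and again gives $w_j=-w_1$ for some $j$.

\smallskip
\emph{Case 3: all points are real.}
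If $w_1$ has finite order, an element of $\SL$ takes us to Case 2. Otherwise we may assume that $\mu_1$ is irrational. Apply $(\lambda,\mu)\mapsto(\lambda+h\mu,\mu)$ along a sequence of integers $h$ for which $\lambda_1+h\mu_1\to0$ in $\R/\Z$ and all the points converge. Each sum $w_i+w_j$ keeps its second coordinate, and is fixed if that coordinate is $0$. So its limit is nonzero. Relation \eqref{eq:rel} passes to the limit, and we obtain a reduced list as in Case 2. This proves (i).

\subsection{The coefficients}
For $N\le2$ the coefficients are holomorphic by \eqref{eq:P} and Lemma \ref{lem:F}. Let $N>2$. By \eqref{eq:kernel} and Cramer's rule, $WP$ has holomorphic coefficients and
\[
P=H^\ell-\frac{W'}{W}H^{\ell-1}+\cdots.
\]
So the poles are exactly the zeros of $W$, and they are simple by Lemma \ref{lem:simple}. It remains to decide when $W$ has a zero. By Lemma \ref{lem:mod} this depends only on the $\SL$-orbit of $w$ in $(\C/\Z)^2$.

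\smallskip
\emph{Case 1: $w$ is not real.}
We may assume $\alpha\notin\R$. Put $\xi=e(\alpha\tau+\beta)$. For $s=\alpha-\ell/2+h$ with $0\le h<\ell$,
\[
\theta_s^{(j)}=q^{s^2/2\ell}\sum_{k\in\Z}(-1)^{\ell k}(\ell k+s)^{2j}\,\xi^kq^{\ell k(k-1)/2+hk}.
\]
The exponents of $q$ in the sum are nonnegative integers. They vanish only for $k=0$ and for $(k,h)=(1,0)$. Hence $W$ is a power of $q$ times $\Omega(\xi,q)$, where $\Omega$ is holomorphic for $\xi\ne0$, $|q|<1$, and $\Omega(\xi,0)=\Delta_0+\Delta_1\xi$. Up to sign, $\Delta_0$ and $\Delta_1$ are Vandermonde determinants in the squares of distinct elements of $a+\Z$. They are nonzero because $2a\notin\Z$.

Let $\xi_0=-\Delta_0/\Delta_1$. Since $\alpha\notin\R$, the equation $e(\alpha\tau+\beta)=\xi_0$ has solutions $\tau_n$ with $\operatorname{Im}\tau_n\to\infty$. Locally uniformly in $t$,
\[
\Omega\bigl(\xi_0e(\alpha t),\,e(\tau_n+t)\bigr)\longrightarrow\Delta_0\bigl(1-e(\alpha t)\bigr).
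\]
By Hurwitz's theorem, $W$ has a zero near $\tau_n$ for large $n$.

\smallskip
From now on $w$ is real. If $\ell=1$, then $W$ is a constant multiple of $\vartheta_w(0)$, which has no zeros by \eqref{eq:thetaw}. So let $\ell\ge2$.

\smallskip
\emph{Case 2: $3\le N<\infty$.}
Let $\ell_0$ be the odd and $\ell_1$ the even member of $\{\ell-1,\ell\}$, and put
\[
\epsilon_0:=\frac{\ell_0^2-1}{8},\qquad\epsilon_1:=\frac{\ell_1^2}{8},\qquad\text{so that}\quad\epsilon_0+\epsilon_1=\frac{\ell(\ell-1)}4.
\]
The numbers $\rho$ of Lemma \ref{lem:basis} are distinct, so $W$ has order $\sum\rho/2\ell$ in $q$. They are the squares of $\ell$ consecutive elements of $a+\Z$. The mean $\sigma$ of these elements is $\ell_0/2$ if the fractional part $\{\alpha\}$ is $0$, it is $\ell_1/2$ if $\{\alpha\}=\frac12$, and it is $\{\alpha\}-\frac12$ otherwise. Since $\sum\rho=\ell\sigma^2+\ell(\ell^2-1)/12$, the order of $W/\eta^{\ell(2\ell-1)}$ is
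\[
\frac{\sigma^2}2-\frac1{24}-\frac{\ell(\ell-1)}{24}
=\frac12B_2(\{\alpha\})-\frac{\epsilon_0+\epsilon_1}{6}+
\begin{cases}\epsilon_0&\text{if }\{\alpha\}=0,\\ \epsilon_1&\text{if }\{\alpha\}=\frac12,\\ 0&\text{otherwise,}\end{cases}
\]
where $B_2(t)=t^2-t+\frac16$.

The points of order $N$ form one orbit. Their number is $\varphi(N)\psi(N)$, where $\varphi$ is Euler's function and $\psi(N)=N\prod_{p\mid N}(1+1/p)$. Of these, $\varphi(N)$ have $\{\alpha\}=0$ and $t_N\varphi(N)$ have $\{\alpha\}=\frac12$. Here $t_N=0$ if $N$ is odd, $t_N=1$ if $4\mid N$, and $t_N=2$ otherwise. The sum of $B_2(\{\alpha\})$ over the points of order dividing $n$ is $\frac16$ for every $n$, so by M\"obius inversion its sum over the points of order $N$ is $0$. Therefore the product $M$ of the functions $W_w/\eta^{\ell(2\ell-1)}$ over the orbit has order $-\varphi(N)\nu$, where
\begin{equation}\label{eq:count}
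\nu:=\frac{\psi(N)}6(\epsilon_0+\epsilon_1)-\epsilon_0-t_N\epsilon_1.
\end{equation}
By Lemma \ref{lem:mod}, $M$ has weight $0$ and transforms by a character of $PSL_2(\Z)$. So $M^6$ is a polynomial of degree $6\varphi(N)\nu$ in the modular invariant $j$. Thus $W$ has no zeros if and only if $\nu=0$. We find
\[
\begin{array}{c|cccc}
N&3&4&5&6\\ \hline
\nu&(2\epsilon_1-\epsilon_0)/3&0&\epsilon_1&\epsilon_0
\end{array}
\]
Now $\epsilon_1>0$, and $\epsilon_0=0$ only for $\ell=2$. If $\ell_0=\ell_1\pm1$, then $8(2\epsilon_1-\epsilon_0)=\ell_1(\ell_1\mp2)$, which vanishes only for $\ell=3$. For $N\ge7$ we have $\psi(N)>6$, and $\psi(N)>12$ if $t_N=2$, so $\nu>0$. This gives the list in the theorem.

\smallskip
\emph{Case 3: $N=\infty$.}
We may assume that $\alpha$ is irrational. The points $(\alpha,\beta+h\alpha)$, $h\in\Z$, are dense in $\{\alpha\}\times\R/\Z$. For irrational $\mu$, the points $(\alpha+h\mu,\mu)$ are dense in $\R/\Z\times\{\mu\}$. So the orbit of $w$ is dense in $(\R/\Z)^2$. If $W_w$ had no zeros, then by Hurwitz's theorem $W_{(0,1/5)}$ would either have no zeros or vanish identically. This contradicts Case 2 or Lemma \ref{lem:simple}, and (ii) is proved. \qed

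\section{Renormalized Rank-Crank type PDEs}\label{sec:renorm}

In this section $N<\infty$, and we prove Theorem \ref{thm:renorm}. By \eqref{eq:kernel}, Lemma \ref{lem:basis} and Cramer's rule, the coefficients of $P$ are power series in a root of $q$, convergent near $0$, and
\begin{equation}\label{eq:cusp}
P\big|_{q=0}=\prod_\rho(H-\rho).
\end{equation}

\subsection{The forms $f_j$ and $g_j$}\label{subsec:forms}
Let
\[
L=L_w:=\eta^{1-2m}P\,\eta^{2m-1}=H^m+p_1H^{m-1}+\dots+p_m.
\]
On functions of $\tau$ its kernel is $\eta^{1-2m}\cT_w$. By Lemma \ref{lem:mod}, the map $y\mapsto y|_{1-m}\gamma$ takes this onto the kernel of $L_{w\gamma}$. A monic operator is determined by its kernel, so
\begin{equation}\label{eq:cov}
(L_wy)|_{1+m}\gamma=L_{w\gamma}(y|_{1-m}\gamma)
\end{equation}
for every meromorphic function $y(\tau)$.

We recall two classical identities, valid for arbitrary meromorphic functions and integer weights (see \cite{Co,NSZ}). Bol's identity is $(y|_{1-m}\gamma)^{(m)}=y^{(m)}|_{1+m}\gamma$. The Rankin--Cohen bracket for weights $k$ and $l$,
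\[
[g,y]_n:=\sum_{i=0}^n(-1)^i\binom{n+k-1}{n-i}\binom{n+l-1}{i}g^{(i)}y^{(n-i)},
\]
satisfies $[g|_k\gamma,\,y|_l\gamma]_n=[g,y]_n|_{k+l+2n}\gamma$. Expanding a covariant operator in such brackets is a known device \cite{DIZ,NSZ}, and we apply it to $L$.

Let $T_j(g)$ be the inner sum in \eqref{eq:renorm}, with $g$ in place of $g_j$. By the Leibniz rule, the identity $\binom{r+j-1}{r}\binom ri=\binom{i+j-1}{i}\binom{r+j-1}{i+j-1}$ and Vandermonde's convolution,
\begin{equation}\label{eq:T}
T_j(g)=\sum_{i=0}^{m-j}\binom{i+j-1}{i}\binom{m+j-1}{m-j-i}g^{(i)}H^{m-j-i}.
\end{equation}
Since $(-1)^i\binom{-j}{i}=\binom{i+j-1}{i}$, this says that $T_j(g)y=[g,y]_{m-j}$ for the weights $2j$ and $1-m$. The leading term of $T_j(g)$ is $\binom{m+j-1}{m-j}gH^{m-j}$. Hence there are unique functions $g_j=g_j^w$ with
\begin{equation}\label{eq:expand}
L=H^m+\sum_{j=1}^mT_j(g_j),
\end{equation}
and \eqref{eq:renorm} follows from \eqref{eq:main}. Explicitly,
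\begin{equation}\label{eq:gj}
\binom{m+j-1}{m-j}g_j=\sum_{i=0}^{j-1}(-1)^i\binom{j-1}{i}\binom{m-j+i}{i}\binom{2j-2}{i}^{-1}p_{j-i}^{(i)}.
\end{equation}
To check this, substitute $p_n=\sum_{k=1}^n\binom{n-1}{k-1}\binom{m+k-1}{m-n}g_k^{(n-k)}$, which follows from \eqref{eq:T}. For $k<j$ the coefficient of $g_k^{(j-k)}$ is a multiple of
\[
\sum_{n=k}^j(-1)^{j-n}\binom{j-k}{n-k}\frac{(n+j-2)!}{(n+k-1)!}.
\]
This is the $(j-k)$-th difference of a polynomial of degree $j-k-1$, so it is zero.

By \eqref{eq:cov}, the two classical identities and the uniqueness in \eqref{eq:expand}, we have $g_j^w|_{2j}\gamma=g_j^{w\gamma}$. Likewise, $\eta^{1-2m}\cH^{[k]}\eta^{2m-1}$ acts on functions of $\tau$ as $(2\ell)^k$ times the iterated Serre derivative from weight $1-m$ to weight $1-m+2k$. So the unique $f_j=f_j^w$ with $P=\cH^{[m]}+\sum f_j\cH^{[m-j]}$ satisfy $f_j^w|_{2j}\gamma=f_j^{w\gamma}$.

The $f_j$ and $g_j$ are polynomials in $E_2$, the coefficients of $P$, and their derivatives. They are therefore holomorphic wherever those coefficients are, and at $q=0$. The last fact, applied to each $w\gamma$, gives holomorphy at every cusp. This proves Theorem \ref{thm:renorm}(i).

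\subsection{The order of the factors}
Let $m\ge3$. We have $p_1=mg_1$. Let $\tilde L:=t_0Lt_0^{-1}$, where $t_0$ is a nonzero local solution of $t_0'=g_1t_0$. This is $L$ with $H-g_1$ in place of $H$, so it is independent of $t_0$ and has no term in $H^{m-1}$. For $\gamma\in\Gamma_w$ the function $t_0\circ\gamma$ is again a local solution, so $\tilde L$ satisfies \eqref{eq:cov} for such $\gamma$. Expanding $\tilde L$ as in \eqref{eq:expand}, we get
\[
\tilde L=H^m+AH^{m-2}+\Bigl(B+\frac{m-2}2A'\Bigr)H^{m-3}+\cdots,
\]
where $A$ and $B$ are meromorphic modular forms of weights $4$ and $6$ on $\Gamma_w$. By \eqref{eq:cusp} the constant term of $A$ is $-\frac12\sum(\rho-\bar\rho)^2$, where $\bar\rho$ is the mean of the $m$ distinct real numbers $\rho$. Hence $A\neq0$.

We work on a disc where $t$ is defined. The operator $tPt^{-1}$ is $\tilde L$ with $H+h$ in place of $H$, for some function $h(\tau)$. Therefore
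\begin{align*}
r_1&=mh,\qquad r_2=A+\binom m2(h'+h^2),\\
r_3&=B+\frac{m-2}2A'+(m-2)Ah+\binom m3(h''+3hh'+h^3).
\end{align*}
Let $\cK$ be the field of meromorphic functions on the disc that are algebraic over $\C(E_4,E_6)$. It contains $A$ and $B$. It does not contain $E_2$, since $E_2,E_4,E_6$ are algebraically independent. Suppose $r_1,r_2,r_3\in\cK$, and put
\[
f:=\frac{m-2}2A+\binom m3h'.
\]
The three formulas show in turn that $h$, $h'$, $f$ and $f'$ lie in $\cK$.

The Serre derivation $\mathsf D$, and the derivation $\mathsf E$ that multiplies a modular form by its weight, extend uniquely from $\C(E_4,E_6)$ to $\cK$. By uniqueness of extension, the identities
\[
\delta_q=\mathsf D+\frac{E_2}{12}\,\mathsf E,\qquad\mathsf E\mathsf D-\mathsf D\mathsf E=2\mathsf D
\]
hold on $\cK$. Also $\mathsf EA=4A$, because $A/E_4$ is algebraic over $\C(E_4^3/E_6^2)$. As $E_2\notin\cK$, the first identity shows that $\mathsf Ey=0$ whenever $y$ and $y'$ both lie in $\cK$. Thus $\mathsf Ef=\mathsf Eh=0$. Then $h'=2\ell\,\mathsf Dh$, and the second identity gives $\mathsf Eh'=2h'$. Consequently
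\[
0=(\mathsf E-2)\mathsf Ef=4(m-2)A,
\]
a contradiction. This proves Theorem \ref{thm:renorm}(ii). \qed

\subsection{Some examples}

\begin{example}
$w=0$, $\ell$ odd. Here $g_1=0$, and $g_2,g_3,g_4$ are constant multiples of $E_4,E_6,E_4^2$. By \eqref{eq:cusp} the constants can be read from
\[
L\big|_{q=0}=\prod_{i=1}^m\Bigl(H-\bigl(i-\tfrac12\bigr)^2+\frac{\ell(\ell-2)}{12}\Bigr).
\]
For $\ell=3,5,7$ we obtain \eqref{eq:old} and \eqref{eq:seven}. For $\ell=9$ the product is $H^4-42H^2-64H+105$, and
\begin{multline*}
\Bigl(H^4-\tfrac{21}5\bigl(3H^2E_4+4HE_4H+3E_4H^2\bigr)\\
-32\bigl(HE_6+E_6H\bigr)+105E_4^2\Bigr)\frac{A_9(u,0)}{\eta^7}=8!\,\eta^2\cC^9.
\end{multline*}
\end{example}

\begin{example}
$w=0$, $\ell$ even. Here $m=\ell/2+1$ and $F(u)/F(0)=\vartheta(2u)/(2\vartheta(u))$. For $\ell=2$,
\[
\bigl(H^2-\tfrac14E_4\bigr)\frac{A_2(u,0)}{\eta^3}=12\,\frac{\vartheta(2u)}{\vartheta(u)}\,\eta^2\cC^5.
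\]
\end{example}

\begin{example}
$w=(0,\frac12)$, $\ell=2m$. Theorem \ref{thm:main} reads
\[
\sum_{k=0}^m\frac{c_{2m-2k}}{(2k)!}\,H^k\Biggl(z^m\sum_{n\in\Z}\frac{(-1)^nq^{mn(n+1)}}{1-zq^n}\Biggr)
=\frac{z^{-1/2}[-z]_\infty}{2(-q)_\infty^2}\,(\eta\,\cC)^{2m+1},
\]
where
\[
\sum_{j\ge0}c_jx^j=\exp\Biggl(2\sum_{k\ge1}\Bigl((2m+2)G_{2k}(q)-4^kG_{2k}(q^2)\Bigr)\frac{x^{2k}}{(2k)!}\Biggr).
\]
For $m=1$ this is the PDE for the rank of overpartitions. The two $M_2$-rank PDEs of \cite{BLO} belong to $\ell=1$, $w=(\frac12,0)$ and to $\ell=2$, $w=(\frac12,\frac12)$, with $q^2$ in place of $q$; see \cite[Section 3]{BZ}. Theorem \ref{thm:main} extends each of the three to every level, with a product on the right side.
\end{example}

\section{Concluding remarks}

Theorem \ref{thm:main} gives the Rank-Crank type PDE of least order for every $A_\ell(u,\alpha\tau+\beta)$, and Theorems \ref{thm:class} and \ref{thm:renorm} say which features of \eqref{eq:old} it keeps. Our proof uses elliptic functions, whereas Chan, Dixit and Garvan differentiate a Lambert series identity. We have not pursued a derivation of that kind for $N>2$. Nor do we know partition statistics that correspond to the family $N=4$, or to the two isolated cases $(\ell,N)=(2,6)$ and $(3,3)$ of Theorem \ref{thm:class}.

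\end{document}
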